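\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{From tangent lines to the zero-temperature limit of the K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berman and Lu that the twisted K\"ahler-Ricci flow converges, in the zero-temperature limit, to a curve of plurisubharmonic envelopes, with a uniform upper bound on the metrics. Both assertions are derived from one inequality: up to an explicit error, every tangent line in time to the potential lies above the curve of envelopes. The proof uses the classical maximum principle and the Aubin-Yau computation, and requires no prior knowledge of the envelopes. For a fixed twisting form it also gives the optimal rate of convergence on bounded time intervals.
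\end{abstract}

\maketitle

\section{Introduction}

The twisted K\"ahler-Ricci flow
\begin{equation}\label{eq:flow}
\frac{\partial\omega^{(\beta)}(t)}{\partial t}=-\frac1\beta\Ric\omega^{(\beta)}(t)+\theta,\qquad \omega^{(\beta)}(0)=\omega_0,
\end{equation}
on a compact K\"ahler manifold $(X,\omega_0)$ of dimension $n$ combines diffusion, at temperature $1/\beta$, with a source given by a smooth closed real $(1,1)$-form $\theta$. We assume that the class $c_1(K_X)/\beta+[\theta]$ is nef, so that the flow exists for all time. Dropping the Ricci term suggests that the limit as $\beta\to\infty$ should be $\omega_0+t\theta$. But this form eventually ceases to be positive, unless $\theta\geq0$. Berman and Lu \cite{BL} showed that the true limit is its projection $P(\omega_0+t\theta)$ to the positive currents, defined by a plurisubharmonic envelope.

\begin{thm}[Berman-Lu]\label{thm:intro}
For every $t\geq0$,
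\[
\lim_{\beta\to\infty}\omega^{(\beta)}(t)=P(\omega_0+t\theta)
\]
weakly as currents. On each interval $[0,T]$ the metrics $\omega^{(\beta)}(t)$ are bounded from above, uniformly as $\beta\to\infty$.
\end{thm}

This result links the flow to Hele-Shaw growth and to shocks in Hamilton-Jacobi equations. Our purpose is to give a simpler proof of it, and of the refined versions in \cite{BL}.

The idea is as follows. Write $\omega^{(\beta)}(t)=\omega_0+t\eta+dd^cu(t)$, where $\eta=\theta+O(1/\beta)$, and let $V_s$ be the envelope of the non-positive $(\omega_0+s\eta)$-plurisubharmonic functions. One application of the maximum principle gives
\begin{equation}\label{eq:keyintro}
u(t)+(s-t)\dot u(t)+\frac{nt}{\beta}\ \geq\ V_s\qquad\text{for all }s,t\geq0 .
\end{equation}
Thus the tangent line to $u$ at time $t$, raised by $nt/\beta$, lies above the whole curve $s\mapsto V_s$. The choice $s=t$ is the difficult half of the convergence. The choices $s=0$ and $s=2t$ give a bounded barrier for the Laplacian estimate. Letting $s\to\infty$ gives the lower bound on $\dot u$ used for large times.

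\subsection{Relations to previous results}

Theorem numbers and comparisons refer to the first arXiv version of \cite{BL}. The proof there starts from the Laplacian estimate, extracts a convergent subsequence, and characterizes the limit as the largest curve satisfying a differential inequality. A monotonicity property identifies this curve with the curve of envelopes. In order to compare it with the flow, it is regularized using the $C^1$-regularity of envelopes \cite{BD,Be}, and the comparison principle is extended to curves which are not smooth in time. A shortcut, based on the monotonicity property and the viscosity comparison principle, is sketched in \cite[Remark 2.19]{BL}. All these steps after the Laplacian estimate are replaced here by the case $s=t$ of \eqref{eq:keyintro}. We retain from \cite{BL} the elementary upper bound on the potential and the use of the Aubin-Yau inequality in Siu's form \cite{Siu}, whose proof is included.

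The ingredients of \eqref{eq:keyintro} come from the study of the flow for a fixed $\beta$. The left-hand side and its evolution equation go back to Tian and Zhang \cite{TZ}. Zhang \cite[Section 3.1]{Zh} and Collins and Tosatti \cite[Section 4]{CT} compared this quantity with singular plurisubharmonic functions, to show that the limit at a finite-time singularity has minimal singularities. Their comparison holds up to an unspecified constant and goes through Demailly's regularization. The case $s=0$ also serves as a barrier for a second order estimate in \cite[Section 2.2]{Zh}. Avoiding regularization by touching a plurisubharmonic function from above is standard in viscosity theory \cite{EGZ}. What we add is the observation that, with the exact constant and with $s$ left free, this one comparison governs the zero-temperature limit.

\subsection{Organization}

Section \ref{sec:main} contains the precise statements and the complete proof of Theorem \ref{thm:intro}. In Section \ref{sec:time} we read off how the bounds depend on $t$ and on the twisting form.

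\section{The zero-temperature limit}\label{sec:main}

\subsection{Notation and setup}

We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\Ric\omega=-dd^c\log\omega^n$. For a smooth closed real $(1,1)$-form $\gamma$ and a continuous function $f$, set
\[
P_\gamma(f):=\sup\{\psi\in PSH(X,\gamma):\psi\leq f\},\qquad P(\gamma):=\gamma+dd^cP_\gamma(0).
\]
Here $PSH(X,\gamma)$ is the set of $\gamma$-psh functions: those $\psi\not\equiv-\infty$ for which $\psi+v$ is plurisubharmonic whenever $v$ is a local potential of $\gamma$.

As in \cite{BL}, we allow $\theta$ in \eqref{eq:flow} to be replaced by smooth closed forms $\theta_\beta$ converging uniformly to $\theta$, with $c_1(K_X)/\beta+[\theta_\beta]$ nef. By \cite{TZ} the flow has a smooth solution as long as its cohomology class is K\"ahler, hence for all $t\geq0$. We abbreviate $\omega_t:=\omega^{(\beta)}(t)$.

Fix a reference K\"ahler form $\omega$, scaled so that $\omega\leq\omega_0$ (for Theorem \ref{thm:intro} one can take $\omega=\omega_0$). Set
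\[
\eta:=\theta_\beta-\frac1\beta\Ric\omega,\qquad u(t):=\frac1\beta\int_0^t\log\frac{\omega_r^n}{\omega^n}\,dr,\qquad V_s:=P_{\omega_0+s\eta}(0).
\]
All three depend on $\beta$. The flow reads $\dot\omega_t=\eta+dd^c\dot u$, and so
\begin{equation}\label{eq:MA}
\omega_t=\omega_0+t\eta+dd^cu,\qquad \beta\dot u=\log\frac{\omega_t^n}{\omega^n},\qquad u(0)=0,\qquad \dot u(0)\geq0 .
\end{equation}
We write $\Tr_t$ for the trace with respect to $\omega_t$, and put $\Delta_t:=\Tr_tdd^c$ and $L:=\partial_t-\beta^{-1}\Delta_t$. The estimates involve three constants.
\begin{itemize}
\item $M:=\max\{\sup_X\Tr_\omega\omega_0,\ \sup_X\Tr_\omega\eta\}\geq n$.
\item $B\geq0$ is such that the bisectional curvature of $\omega$ is at least $-B$ on every pair of orthogonal unit vectors. If $n=1$ we take $B=0$.
\item $\epsilon_\beta$ is the least number with $-\epsilon_\beta\omega_0\leq\eta-\theta\leq\epsilon_\beta\omega_0$.
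\end{itemize}
As $\beta\to\infty$, $M$ stays bounded and $\epsilon_\beta\to0$. If $\theta_\beta=\theta$, then $\epsilon_\beta=O(1/\beta)$.

\subsection{Statement of the main results}

The following statement contains Theorem \ref{thm:intro}.

\begin{thm}\label{thm:main}
Given $T>0$ there are $C$ and $\beta_0$ such that, for $\beta\geq\beta_0$ and $t\in[0,T]$,
\[
\sup_X\big|u(t)-P_{\omega_0+t\theta}(0)\big|\leq Ct\Big(\frac1\beta+\epsilon_\beta\Big),\qquad \omega_t\leq C\omega .
\]
Moreover, $u(t)\to P_{\omega_0+t\theta}(0)$ in $C^{1,\alpha}(X)$ for every $\alpha<1$, uniformly in $t\in[0,T]$, and $\omega_t$ converges weakly to $P(\omega_0+t\theta)$, which has $L^\infty$ coefficients.
\end{thm}

The same estimates give explicit bounds for all times.

\begin{thm}\label{thm:time}
\textup{(i)} If $\omega$ has non-negative bisectional curvature, or if $n=1$, then $\Tr_\omega\omega_t\leq M(1+t)$.

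\textup{(ii)} Suppose that $\eta=\chi+dd^cf$ with $\chi\geq0$ and $f$ smooth and $\inf_Xf=0$. Suppose that $P_{\hat\omega_t}(f)\leq C_0$ for all $t$, where $\hat\omega_t:=(\omega_0+t\chi)/(1+t)$. Set $\varphi:=u+tf$ and
\[
K(t):=C_0+\frac n\beta\Big(1+\log\frac Mn+\log(1+t)\Big).
\]
Then, for $t>0$,
\[
\Tr_\omega\omega_t\leq M(1+t)\,e^{B(1+t)K(t)},\qquad 0\leq\dot\varphi\leq\frac{1+t}{t}K(t).
\]
The potential $\hat\varphi:=e^{-\tau}\varphi-\frac n\beta(\tau-1+e^{-\tau})$ of the normalized flow, with time $\tau=\log(1+t)$, satisfies
\[
-K(t)\leq\partial_\tau\hat\varphi\leq K(t)/t .
\]
\end{thm}

Together these theorems contain \cite[Theorems 2.2 and 2.3]{BL}; see Remark \ref{rem:compare}.

\subsection{A priori estimates}

Throughout this subsection $\beta$ is fixed.

\subsubsection{The tangent line inequality}

For a parameter $s\geq0$, define a smooth function of $(x,t)$ by
\[
Q_s:=u+(s-t)\dot u+\frac{nt}\beta .
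\]
By \eqref{eq:MA} we have $\beta\ddot u=\Tr_t(\eta+dd^c\dot u)$ and $n=\Tr_t(\omega_0+t\eta+dd^cu)$. Since $\beta\,\partial_tQ_s=(s-t)\beta\ddot u+n$, this gives
\begin{equation}\label{eq:Q}
\beta\,\partial_tQ_s=\Tr_t\big(\omega_0+s\eta+dd^cQ_s\big).
\end{equation}

\begin{prop}\label{prop:key}
For every $s\geq0$ we have $Q_s\geq V_s$ on $X\times[0,\infty)$.
\end{prop}

\begin{proof}
Let $\psi\leq0$ be $(\omega_0+s\eta)$-psh and let $\delta,T>0$. The upper semicontinuous function $\psi-Q_s-\delta t$ attains a finite maximum on $X\times[0,T]$, say at $(x,t)$.

Suppose that $t>0$. Then $\partial_tQ_s\leq-\delta$ at $(x,t)$. Let $v$ be a potential of $\omega_0+s\eta$ near $x$. Up to an additive constant, the smooth function $v+Q_s(\cdot,t)$ lies above the plurisubharmonic function $v+\psi$ and agrees with it at $x$. It therefore satisfies the sub-mean value inequality on small circles centered at $x$ in every complex line. By Taylor's formula, $\omega_0+s\eta+dd^cQ_s\geq0$ at $(x,t)$. Now \eqref{eq:Q} gives $\partial_tQ_s\geq0$, a contradiction.

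So the maximum is attained at $t=0$, where the function equals $\psi-s\dot u(0)\leq0$. Let $\delta\to0$ and take the supremum over $\psi$.
\end{proof}

\subsubsection{The bounds on the potential}

Set $E(t):=\frac{nt}\beta\log\frac{M(1+t)}n$.

\begin{prop}\label{prop:C0}
We have $V_t-nt/\beta\leq u(t)\leq V_t+E(t)$. In particular, $u(t)\leq E(t)$.
\end{prop}

\begin{proof}
The lower bound is Proposition \ref{prop:key} with $s=t$. For the upper bound, fix $T>0$ and $c>E(T)/T$. If $u-ct$ had its maximum over $X\times[0,T]$ at a point with $t>0$, we would have $\dot u\geq c$ and $dd^cu\leq0$ there. The second inequality gives $\Tr_\omega\omega_t\leq M(1+T)$. By \eqref{eq:MA} and the arithmetic-geometric mean inequality, $\dot u\leq E(T)/T<c$, a contradiction. Hence $u(T)-E(T)\leq0$. This function is $(\omega_0+T\eta)$-psh, so it is at most $V_T$.
\end{proof}

\subsubsection{The Laplacian estimate}

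Set $h:=\Tr_\omega\omega_t$. We first recall the classical local computation of Aubin and Yau \cite{Au,Ya,Siu}, in its parabolic form \cite{Ca}.

\begin{lem}\label{lem:AY}
$L\log h\leq M/h+\beta^{-1}B\Tr_t\omega$.
\end{lem}

\begin{proof}
Denote by $g_{j\bar k}$ and $g'_{j\bar k}$ the coefficients of $\omega$ and $\omega_t$ in the basis $\frac i{2\pi}dz_j\wedge d\bar z_k$. At a given point, use normal coordinates for $g$ in which $g'$ is diagonal, with entries $\lambda_j$. Put
\[
R_{jk}:=-\partial_j\bar\partial_jg_{k\bar k},\qquad S:=\sum_{j,k,l}\frac{|\partial_kg'_{j\bar l}|^2}{\lambda_j\lambda_l}.
\]
Then $R_{jk}=R_{kj}\geq-B$ for $j\neq k$. From $h=g^{k\bar l}g'_{k\bar l}$ and $\dot\omega_t=\eta+\beta^{-1}dd^c\log(\det g'/\det g)$ we get
\begin{align*}
\Delta_th&=\sum_{j,k}\lambda_j^{-1}\partial_j\bar\partial_jg'_{k\bar k}+\sum_{j,k}R_{jk}\frac{\lambda_k}{\lambda_j},\\
\beta(\dot h-\Tr_\omega\eta)&=\sum_{j,k}\lambda_j^{-1}\partial_k\bar\partial_kg'_{j\bar j}-S+\sum_{j,k}R_{jk}.
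\end{align*}
The first sums on the right agree, since $g'$ is K\"ahler. Subtracting,
\[
\beta(Lh-\Tr_\omega\eta)=-S-\sum_{j<k}R_{jk}\Big(\frac{\lambda_k}{\lambda_j}+\frac{\lambda_j}{\lambda_k}-2\Big)\leq-S+Bh\Tr_t\omega .
\]
The K\"ahler condition also gives $\partial_jh=\sum_k\partial_kg'_{j\bar k}$, so $\sum_j|\partial_jh|^2/\lambda_j\leq hS$ by the Cauchy-Schwarz inequality. Insert these two estimates in
\[
L\log h=\frac{Lh}h+\frac1{\beta h^2}\sum_j\frac{|\partial_jh|^2}{\lambda_j}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:C2}
We have $h\leq M(1+t)\,e^{BQ_0}$ and
\[
0\leq Q_0\leq2E(t)+\frac{2nt}\beta-V_{2t}.
\]
\end{prop}

\begin{proof}
Proposition \ref{prop:key} gives $Q_0\geq V_0=0$. Since $Q_s$ is affine in $s$, at time $t$ we have
\[
Q_0=2(u+nt/\beta)-Q_{2t}.
\]
The upper bound on $Q_0$ follows from $u\leq E(t)$ and $Q_{2t}\geq V_{2t}$.

By \eqref{eq:Q}, $\beta LQ_0=\Tr_t\omega_0\geq\Tr_t\omega$. Hence, by Lemma \ref{lem:AY} and $Q_0\geq0$, the function $G:=\log h-BQ_0$ satisfies
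\[
LG\leq M/h\leq Me^{-G},\qquad G|_{t=0}\leq\log M .
\]
If $G-\log(M(1+t))$ had a positive maximum on some $X\times[0,T]$, it would occur at a point with $t>0$. There we would have $\frac1{1+t}\leq LG\leq Me^{-G}<\frac1{1+t}$, which is impossible.
\end{proof}

\subsection{The large $\beta$ limit: proof of Theorem \ref{thm:main}}

It remains to bound $V_s$ and to replace $\eta$ by $\theta$. The class $[\theta]$ is nef, being the limit of the nef classes $[\eta]$. So there is a smooth $\rho\leq0$ with $\frac12\omega_0+2T\theta+dd^c\rho\geq0$. Take $\beta$ so large that $8T\epsilon_\beta\leq1$. Let $s\in[0,2T]$ and $\rho_s:=s\rho/(2T)$. Let $\gamma,\gamma'$ be the forms $\omega_0+s\theta$ and $\omega_0+s\eta$, in either order. Then
\[
\gamma+dd^c\rho_s\geq\tfrac14\omega_0 .
\]
In particular $V_s\geq\rho_s\geq\rho$, and Proposition \ref{prop:C2} gives $\omega_t\leq C\omega$ on $[0,T]$.

Put $\delta:=4s\epsilon_\beta\leq1$, so that $\gamma'\geq\gamma-\frac\delta4\omega_0$. If $\psi\leq0$ is $\gamma$-psh, then $(1-\delta)\psi+\delta\rho_s$ is $\gamma'$-psh, non-positive, and at least $\psi-\delta\sup_X|\rho|$. Therefore
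\[
|V_s-P_{\omega_0+s\theta}(0)|\leq4s\epsilon_\beta\sup_X|\rho| .
\]
Together with Proposition \ref{prop:C0}, this is the first estimate of the theorem. Applying $dd^c$ gives $\omega_t\to P(\omega_0+t\theta)$ weakly, and thus $0\leq P(\omega_0+t\theta)\leq C\omega$.

Finally, $u(t)$ and $\Tr_\omega dd^cu(t)$ are bounded, uniformly for $t\in[0,T]$ and large $\beta$. By the $W^{2,p}$ estimate for the fixed Laplacian of $\omega$ and Sobolev embedding, $u(t)$ is uniformly bounded in $C^{1,\alpha'}(X)$ for every $\alpha'<1$. Interpolating with the uniform convergence gives the convergence in $C^{1,\alpha}(X)$. \qed

\begin{rem}
For a fixed twisting form the rate in Theorem \ref{thm:main} is $1/\beta$, and it cannot be improved, even modulo constants. Indeed, let $X$ be a torus, $\omega$ flat and $\theta_\beta=0$. The envelope vanishes, while
\[
u(t)=\frac t\beta\log\frac{\omega_0^n}{\omega^n}+O(\beta^{-2}),
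\]
because $u$ depends on $t$ and $\beta$ only through $t/\beta$. For comparison, \cite[Theorem 3.2]{BL} gives the rate $\log\beta/\beta$ for the normalized flow in a fixed K\"ahler class. That estimate is uniform in time, whereas ours holds on bounded intervals.
\end{rem}

\section{Large time estimates}\label{sec:time}

\begin{proof}[Proof of Theorem \ref{thm:time}]
Part (i) is Proposition \ref{prop:C2} with $B=0$.

For (ii), note that $-sf$ is non-positive and $(\omega_0+s\eta)$-psh, so $Q_s\geq-sf$ by Proposition \ref{prop:key}. Dividing by $s$ and letting $s\to\infty$ gives $\dot u\geq-f$, that is, $\dot\varphi\geq0$. Set $\Phi:=\varphi+nt/\beta$. Since $Q_0=\Phi-t\dot\varphi$ is non-negative,
\[
0\leq t\dot\varphi\leq\Phi,\qquad Q_0\leq\Phi .
\]
The function $(\varphi-E(t))/(1+t)$ is $\hat\omega_t$-psh. By Proposition \ref{prop:C0} it is at most $tf/(1+t)\leq f$, and hence at most $C_0$. Thus $\Phi\leq(1+t)K(t)$. This gives the bound on $\dot\varphi$ and, by Proposition \ref{prop:C2}, the bound on $\Tr_\omega\omega_t$. Finally,
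\[
\partial_\tau\hat\varphi=\dot\varphi-\frac\Phi{1+t}
\]
lies between $-\Phi/(1+t)$ and $\Phi/(t(1+t))$.
\end{proof}

\begin{rem}\label{rem:compare}
In \cite{BL} the reference form satisfies $C_0^{-1}\omega\leq\omega_0\leq C_0\omega$. Passing to $\omega/C_0$ leaves the flow, $\eta$ and $f$ unchanged and multiplies $M$ and $B$ by $C_0$. It changes $\varphi$ by $nt\log C_0/\beta$, and so changes $\partial_\tau\hat\varphi$ by $n\log C_0/(\beta(1+t))$, which is absorbed in the constants. Part (i) is invariant under this scaling and gives \cite[Theorem 2.3]{BL}.

For $\beta\geq1$, the constants in (ii) depend only on $n$, $C_0$, $\sup_X\Tr_\omega\theta_\beta$ and a lower bound for the bisectional curvature of $\omega$, as in \cite[Theorem 2.2]{BL}. In particular they do not involve $\sup_Xf$, which matters in the application to Hele-Shaw flows. Two bounds in that statement require interpretation.
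\begin{itemize}
\item The metric bound is printed with the factor $e^{C(1+1/\beta)t\log(1+t)}$, which at $t=0$ would force $\omega_0\leq\omega$. Our factor is at most $e^{C(1+t)(1+\beta^{-1}\log(1+t))}$. This implies the printed bound for $t\geq1$, and the bound proved in \cite[Proposition 2.16]{BL} for all $t$.
\item The decaying upper bound on the time derivative must be read for the normalized potential $\hat\varphi$, as in (ii). On a flat torus with $\theta_\beta=\chi=\omega_0=\omega$ one has $\dot\varphi=\frac n\beta\log(1+t)$, which does not decay.
\end{itemize}
\end{rem}

\end{document}
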